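\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\Zen}{\mathbf{Z}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The $n$-prime hypothesis for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{character degrees, $n$-prime hypothesis, large degrees}
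\subjclass[2020]{Primary 20C15; Secondary 20C33, 20D10}

\begin{abstract}
We prove that if any two distinct irreducible character degrees of a finite group have at most $n$ prime factors in common, counted with multiplicity, then the group has at most $C^n$ character degrees, where $C$ is an absolute constant. This settles the conjecture on the $n$-prime hypothesis, and the exponential growth is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finite group $G$, write $\Irr(G)$ for its set of irreducible complex characters and $\cd(G)$ for the set of their degrees. The members of $\cd(G)$ will be called the \emph{degrees} of $G$. Let $\Omega(a)$ be the number of prime factors of a positive integer $a$, counted with multiplicity. One says that $G$ satisfies the \emph{$n$-prime hypothesis} if
$$\Omega(\gcd(a,b))\le n\quad\text{for all distinct } a,b\in\cd(G).$$
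The following conjecture was put forward for solvable groups in the work of Hamblin and Lewis \cite{Ham,HL}. It was taken up for arbitrary finite groups by Lewis, Liu and Tong-Viet \cite{LLT1,LLT2}.

\begin{conjecture}
There is a function $f$ such that $|\cd(G)|\le f(n)$ for every finite group $G$ satisfying the $n$-prime hypothesis.
\end{conjecture}

Such a function grows at least exponentially. To see this, take distinct primes $p_1,\dots,p_{n+1}$ and, for each $i$, a Frobenius group with abelian kernel and complement of order $p_i$. The degrees of the direct product of these groups are the $2^{n+1}$ divisors of $p_1\cdots p_{n+1}$, and the $n$-prime hypothesis holds. We prove the conjecture with a bound of this type.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that $|\cd(G)|\le C^n$ whenever $n\ge1$ and $G$ is a finite group satisfying the $n$-prime hypothesis. If $G$ is solvable, then $|\cd(G)|\le 3500^{\,n+1}$.
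\end{theorem}

The hypothesis does not bound the number of primes dividing a single degree. However, it does bound the number of primes that occur more than once. Call a prime \emph{shared} if it divides at least two distinct degrees of $G$. The example above has $n+1$ shared primes, so the next result is also sharp up to the constant.

\begin{theorem}\label{th:shared}
There is an absolute constant $c$ such that, for $n\ge1$, a finite group satisfying the $n$-prime hypothesis has at most $cn$ shared primes. For solvable groups one can take $c=1280$.
\end{theorem}

Our approach comes from the proof of Huppert's conjecture for alternating groups by Bessenrodt, Tong-Viet and Zhang \cite{BTZ}. They rule out a self-centralizing abelian minimal normal subgroup by showing that it would force a degree larger than every degree of the quotient. The $n$-prime hypothesis allows the same kind of contradiction: a degree $D$ cannot be exceeded by a degree that contains more than $n$ of the primes of $D$. Let $R$ be the solvable radical of $G$. The proof has four steps.

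\smallskip
{\bf Step 1:} Show how a normal subgroup produces degrees that are both large and divisible by many prescribed primes.

\smallskip
{\bf Step 2:} Bound the number of shared primes that do not divide $|G:R|$.

\smallskip
{\bf Step 3:} Bound the number of primes dividing $|G:R|$, unless the socle of $G/R$ is $\PSL_2(q)$.

\smallskip
{\bf Step 4:} Bound the number of shared primes dividing $|G:R|$ when this socle is $\PSL_2(q)$.

\begin{remarks}
(1) For $n=1$, Lewis \cite{Lew} obtained the sharp bound $|\cd(G)|\le9$ for solvable groups, and Lewis and White \cite{LW} treated nonsolvable groups. For $n=2$, Hamblin and Lewis \cite{HL} proved that $|\cd(G)|\le462515$ for solvable groups; nonsolvable groups are studied in \cite{LLT1,LLT2}. As far as we know, no bound was available for any $n\ge3$, even for solvable groups. We have not optimized our constants, and they do not improve the known bounds for $n\le2$.

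(2) Lemma~\ref{lem:count} is the class-counting argument of \cite[Lemma~6.1]{BTZ}, applied above a single character. Lemma~\ref{lem:larger} is a variant of Taketa's argument. Lemma~\ref{lem:orbits} adapts the method by which Moret\'o and Wolf \cite{MW} cover the index of the Fitting subgroup by boundedly many degrees.

(3) Step 2 does not use the multiplicities of the common primes. Its last part compares the degrees prime to $p$ with the fixed points of a $p$-subgroup, an idea found in the work of Navarro and Wolf \cite{NW}.

(4) Steps 3 and 4 depend on the classification of finite simple groups. As in \cite{BTZ}, characters of simple groups that extend to the automorphism group are used there. The proof for solvable groups does not need the classification.
\end{remarks}

Section~\ref{sec:prelim} lists the general results that we quote. Steps 1 to 4 are carried out in Sections~\ref{sec:large} to~\ref{sec:psl}, one step in each. Theorems~\ref{th:main} and~\ref{th:shared} are deduced in Section~\ref{sec:proof}.

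\section{Preliminaries}\label{sec:prelim}

All groups are finite and $n$ is a positive integer. Constants implied by the $O$-notation are absolute. For an integer $a$, we write $\pi(a)$ for its set of prime divisors, $\omega(a)$ for the size of this set, and $a_\pi$ for its $\pi$-part. We put $\pi(G)=\pi(|G|)$. The set of primes dividing some degree of $G$ is $\rho(G)$, and the number of conjugacy classes is $k(G)$. The ascending Fitting series is $1=\Fit_0(G)\le\Fit(G)=\Fit_1(G)\le\Fit_2(G)\le\cdots$.

Let $N\unlhd G$ and $\theta\in\Irr(N)$. We denote the inertia group of $\theta$ by $I_G(\theta)$, and the set of irreducible characters of $G$ above $\theta$ by $\Irr(G|\theta)$. If $\chi\in\Irr(G|\theta)$, then $\chi(1)/\theta(1)$ is an integer dividing $|G:N|$ \cite[Corollary~11.29]{Isa}. This fact and the following theorem will be used without comment.

\begin{lemma}[It\^o--Michler \cite{Mic}]
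A prime $p$ lies outside $\rho(G)$ if and only if $G$ has a normal abelian Sylow $p$-subgroup.
\end{lemma}

\begin{lemma}\label{lem:ext}
Let $N\unlhd G$, $\theta\in\Irr(N)$ and $I=I_G(\theta)$.
\begin{enumerate}[\rm(a)]
\item If $N$ is abelian and complemented in $G$, or if $I/N$ has cyclic Sylow $r$-subgroups for all $r\in\pi(N)$, then $\theta$ extends to $I$.
\item If $\hat\theta$ is an extension of $\theta$ to $I$, then $\Irr(G|\theta)=\{(\hat\theta\xi)^G\mid\xi\in\Irr(I/N)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case of (a), extend $\theta$ trivially on a complement. For the second, see \cite[Corollaries 8.16, 11.22 and 11.31]{Isa}. Part (b) is the Clifford correspondence combined with Gallagher's theorem.
\end{proof}

\begin{lemma}[{Glauberman; see \cite[Theorem~13.1]{Isa}}]\label{lem:glau}
Let a $p$-group $P$ act on a $p'$-group $K$. For a $P$-invariant $\eta\in\Irr(K)$, there is a unique irreducible constituent $\eta^*$ of $\eta_{\Cen_K(P)}$ with multiplicity prime to $p$. The map $\eta\mapsto\eta^*$ is a bijection onto $\Irr(\Cen_K(P))$. In particular, it commutes with every automorphism of $K$ that commutes with the action of $P$.
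\end{lemma}

\begin{lemma}[{\cite[Theorem~E]{MW}}]\label{lem:MW}
Let $V$ be a finite faithful completely reducible module, possibly of mixed characteristic, for a solvable group $H$. Then $\Cen_H(v)\le\Fit_9(H)$ for some $v\in V$.
\end{lemma}

\begin{lemma}[\cite{BCLP}]\label{lem:BCLP}
Every nonabelian simple group $S$ has an irreducible character $\theta_S$ of degree at least $4$ that extends to $\Aut(S)$. If $S^t$ is a minimal normal subgroup of $G$, then $\theta_S\times\cdots\times\theta_S$ extends to $G/\Cen_G(S^t)$.
\end{lemma}

\begin{lemma}[\cite{CD}]\label{lem:CD}
If $\omega(a)\le n$ for all $a\in\cd(G)$, then $|\rho(G)|\le7n$.
\end{lemma}

\section{Large character degrees}\label{sec:large}

We begin with two ways of producing a large degree.

\begin{lemma}\label{lem:larger}
Let $U\le N$ be normal subgroups of $G$, and suppose that $\theta\in\Irr(U)$ extends to $I=I_G(\theta)$. Put $a=\theta(1)|N:N\cap I|$. If $D\in\cd(G/N)$, then some degree of $G$ is divisible by $a$ and is at least $aD$.
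\end{lemma}

\begin{proof}
Take $\varphi\in\Irr(G/N)$ of degree $D$ and an irreducible constituent $\xi$ of $\varphi_{IN}$. Then $D\le|G:IN|\,\xi(1)$. As $N\le\ker\xi$, the restriction $\xi_I$ is an irreducible character of $I/U$. By Lemma~\ref{lem:ext}(b), $G$ has the degree
$$\theta(1)\,|G:I|\,\xi(1)=a\,|G:IN|\,\xi(1)\ge aD.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:count}
Let $V$ be an abelian normal subgroup of $G$ and $H=G/V$. If $\lambda\in\Irr(V)$ has stabilizer $I$ in $H$, then some $\chi\in\Irr(G|\lambda)$ satisfies
$$\chi(1)^2\ge\frac{|H|\,|H:I|}{k(I)}.$$
\end{lemma}

\begin{proof}
The squares of the degrees of the characters in $\Irr(I_G(\lambda)|\lambda)$ add up to $|I|$, and there are at most $k(I)$ such characters \cite{Gal}. Induce one of largest degree to $G$.
\end{proof}

Next we look for orbits whose lengths contain many prescribed primes.

\begin{lemma}\label{lem:orbits}
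Let $Y$ be a solvable normal subgroup of $G$, and let $\pi$ be a set of primes dividing $|Y:\Fit(Y)|$. Then there are a normal subgroup $U\le Y$ of $G$ and a linear character $\lambda$ of $U$ such that $\lambda$ extends to $I_G(\lambda)$, and $|Y:I_Y(\lambda)|$ is divisible by at least $|\pi|/19$ primes of $\pi$.
\end{lemma}

\begin{proof}
Write $F_i=\Fit_i(Y)$. For $i\ge1$, let $W_i/F_{i-1}$ be the intersection of $F_i/F_{i-1}$ with the Frattini subgroup of $G/F_{i-1}$. By Gasch\"utz's theorems \cite[III, \S\S3--4]{Hup}, the group $F_i/W_i$ is abelian, is complemented in $G/W_i$, is a completely reducible $G$-module, and is the Fitting subgroup of $Y/W_i$. Hence $V_i=\Irr(F_i/W_i)$ is a faithful completely reducible module for $Y/F_i$. Every $\lambda\in V_i$ extends to $I_G(\lambda)$, by Lemma~\ref{lem:ext}(a).

Let $x$ be the largest number of primes of $\pi$ dividing the length of a $Y$-orbit on some $V_i$. By Lemma~\ref{lem:MW}, some $\lambda\in V_1$ has $I_Y(\lambda)\le F_{10}$. So at most $x$ primes of $\pi$ divide $|Y:F_{10}|$.

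Now let $1\le i\le9$, and let $r\in\pi$ divide $|F_{i+1}:F_i|$. The Sylow $r$-subgroup of $F_{i+1}/F_i$ acts nontrivially on $V_i$, so it moves at least half of the elements of $V_i$. It is normal in $Y/F_i$, so $r$ divides the $Y$-orbit length of every element that it moves. Averaging over $V_i$ shows that there are at most $2x$ such primes $r$. Therefore $|\pi|\le x+9\cdot2x=19x$.
\end{proof}

\begin{corollary}\label{cor:cover}
Let $R$ be the solvable radical of $G$, and let $\pi\subseteq\rho(G)$ consist of primes not dividing $|G:R|$. Then some degree of $G$ is divisible by at least $|\pi|/20$ primes of $\pi$.
\end{corollary}

\begin{proof}
Suppose that every degree of $G$ is divisible by at most $x$ primes of $\pi$. By Lemma~\ref{lem:orbits}, at most $19x$ primes of $\pi$ divide $|R:\Fit(R)|$. Since $\pi\subseteq\rho(R)$, the Sylow subgroups of $\Fit(R)$ for the other primes of $\pi$ are nonabelian. Some degree of $\Fit(R)$ is divisible by all these primes, so there are at most $x$ of them.
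\end{proof}

\section{The solvable radical}\label{sec:radical}

In this section common primes are counted without multiplicity.

\begin{theorem}\label{th:radical}
Let $G$ be a group with solvable radical $R$, and suppose that $\omega(\gcd(a,b))\le n$ for all distinct $a,b\in\cd(G)$. Then at most $1280n$ shared primes do not divide $|G:R|$.
\end{theorem}

\begin{proof}
Suppose not. By Corollary~\ref{cor:cover}, there are a degree $D$ of $G$ and a set $\pi_1\subseteq\pi(D)$ of shared primes not dividing $|G:R|$, with $|\pi_1|>64n$. By hypothesis,
\begin{equation}\label{eq:D}
\text{every degree of $G$ other than $D$ is divisible by at most $n$ primes of $\pi_1$.}
\end{equation}
Choose $N\unlhd G$ maximal subject to $D\in\cd(G/N)$. Note that $N\ne G$.

\medskip
{\bf Claim 1.} \emph{There are normal subgroups $N<M<L_2$ of $G$ and a set $\pi_2\subseteq\pi_1$ with $|\pi_2|\ge|\pi_1|-21n$ such that $M/N$ is a $\pi_2'$-group and $L_2/M$ is a cyclic Hall $\pi_2$-subgroup of $G/M$.}

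Let $V=M/N$ be a minimal normal subgroup of $G/N$. Then $D\notin\cd(G/M)$. So \eqref{eq:D} and Corollary~\ref{cor:cover} give $|\rho(G/M)\cap\pi_1|\le20n$.

If $M_1/N$ were a second minimal normal subgroup, then $G/N$ would embed in $G/M\times G/M_1$. The It\^o--Michler theorem would then give $\pi_1\subseteq\rho(G/M)\cup\rho(G/M_1)$, whence $|\pi_1|\le40n$. Thus $V$ is the only minimal normal subgroup of $G/N$. The primes of $\pi_1$ divide $|RN:N|$, so $V\le RN/N$, and $V$ is an elementary abelian $\ell$-group for some prime $\ell$.

Put $\pi_2=\pi_1\setminus(\rho(G/M)\cup\{\ell\})$. Then $|\pi_2|\ge|\pi_1|-21n>n$, and $G/M$ has a normal abelian Hall $\pi_2$-subgroup $L_2/M$. Write $L_2/N=V\rtimes E$. The group $\Cen_E(V)$ is a normal $\pi_2$-subgroup of $G/N$, so it is trivial.

Let $p\in\pi_2$. The Sylow $p$-subgroup of $E$ is nontrivial, and its fixed points on $\Irr(V)$ form a proper $G$-submodule. So it fixes no nontrivial $\lambda\in\Irr(V)$. For such a $\lambda$, every degree of $G/N$ above $\lambda$ has $\pi_2$-part $|E:E_\lambda|$, and this number is divisible by all primes of $\pi_2$. By \eqref{eq:D}, we get $|E:E_\lambda|=D_{\pi_2}$ for every $\lambda\ne1$.

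An abelian group acting faithfully and completely reducibly has a regular orbit. Hence $E_\lambda=1$ for all $\lambda\ne1$. So $E$ has a faithful irreducible module, and it is cyclic.

\medskip
{\bf Claim 2.} $|\rho(N)\cap\pi_2|\le20n$.

Suppose that $U\le N$ is normal in $G$ and that $\theta\in\Irr(U)$ extends to $I_G(\theta)$. Put $a=\theta(1)|N:I_N(\theta)|$. If $a>1$, then Lemma~\ref{lem:larger} gives a degree that is divisible by $a$ and larger than $D$. So by \eqref{eq:D},
\begin{equation}\label{eq:small}
\theta(1)|N:I_N(\theta)|\ \text{ is divisible by at most $n$ primes of $\pi_2$.}
\end{equation}

Let $Y=N\cap R$, so that $|N:Y|$ is a $\pi_2'$-number. By \eqref{eq:small} and Lemma~\ref{lem:orbits}, at most $19n$ primes of $\pi_2$ divide $|Y:\Fit(Y)|$. Let $\sigma$ be the set of the other primes in $\rho(N)\cap\pi_2$. Then $N$ has a nilpotent normal Hall $\sigma$-subgroup $Q$, with nonabelian Sylow $r$-subgroups for all $r\in\sigma$. Choose $\theta\in\Irr(Q)$ of degree divisible by every prime of $\sigma$. By Claim~1, the Sylow $r$-subgroups of $G/Q$ are cyclic for $r\in\sigma$, so $\theta$ extends to $I_G(\theta)$. Now \eqref{eq:small} gives $|\sigma|\le n$, and the claim follows.

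\medskip
Put $\pi=\pi_2\setminus\rho(N)$. Then
\begin{equation}\label{eq:pi}
|\pi|\ge|\pi_1|-41n>23n.
\end{equation}
The group $M$ has a normal abelian Hall $\pi$-subgroup $A$. Let $L/M$ be the Hall $\pi$-subgroup of $L_2/M$. Then $L\unlhd G$ has $\pi'$-index, so the degrees of $L$ and of $G$ have the same $\pi$-parts. Write
$$\overline L=L/A=K\rtimes C,$$
where $K=M/A$ is a $\pi'$-group and $C$ is a cyclic $\pi$-group. Let $C_r$ be the Sylow $r$-subgroup of $C$. The group $\overline L$ acts on $B=\Irr(A)$. By Lemma~\ref{lem:ext}, the degrees of $L$ above $\lambda\in B$ are the numbers
\begin{equation}\label{eq:degL}
|\overline L:\overline L_\lambda|\,\xi(1),\qquad\xi\in\Irr(\overline L_\lambda).
\end{equation}

Each $r\in\pi$ is shared, so it divides a degree $d_r\ne D$ of $G$. By \eqref{eq:D}, there are at most $n|\pi|$ pairs $(p,r)\in\pi\times\pi$ with $p\mid d_r$. We can therefore fix $p\in\pi$ such that the set
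$$\tau=\{r\in\pi\mid p\nmid d_r\}$$
has at least $|\pi|-n$ elements. Every $r\in\tau$ divides a $p'$-degree of $L$. On the other hand $p\mid D$, so by \eqref{eq:D},
\begin{equation}\label{eq:pprime}
\text{every $p'$-degree of $L$ is divisible by at most $n$ primes of $\pi$.}
\end{equation}
Put $P=C_p$, $K_1=\Cen_K(P)$ and $B_1=\Cen_B(P)$. Then $\Nor_{\overline L}(P)=K_1C$.

\medskip
{\bf Claim 3.} \emph{If $r\in\tau$, then $C_r$ acts nontrivially on $K_1$ or on $B_1$.}

Suppose that $C_r$ centralizes both. Consider a $p'$-degree of $L$, written as in \eqref{eq:degL}, and put $J=\overline L_\lambda$. After conjugating $\lambda$, we may assume that $P\le J$. Then $\lambda\in B_1$, so $C_r\le J$ and $r\nmid|\overline L:J|$.

Let $\eta\in\Irr(K\cap J)$ lie below $\xi$. Since $J/(K\cap J)$ is cyclic, the inertia group $J_\eta$ is normal in $J$ and $\xi(1)=|J:J_\eta|\,\eta(1)$. As $p\nmid\xi(1)$, the character $\eta$ is $P$-invariant. The group $C_r$ centralizes $P$ and $\Cen_{K\cap J}(P)$, so it fixes $\eta$ by Lemma~\ref{lem:glau}. Thus $r\nmid\xi(1)$. It follows that $r$ divides no $p'$-degree of $L$, contrary to $r\in\tau$.

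\medskip
{\bf Claim 4.} \emph{There are at most $20n$ primes $r\in\tau$ for which $C_r$ acts nontrivially on $K_1$.}

Let $\tau_1$ be the set of these primes, so that $\tau_1\subseteq\rho(K_1C)$. The image of $R\cap L$ in $\overline L$ is a solvable normal subgroup containing $C$. Hence the solvable radical of $K_1C$ has $\pi'$-index. By Corollary~\ref{cor:cover}, there is $\zeta\in\Irr(K_1)$ such that $|C:C_\zeta|$ is divisible by at least $|\tau_1|/20$ primes of $\tau_1$.

Write $\zeta=\eta^*$, where $\eta\in\Irr(K)$ is $P$-invariant. Then $C_\eta=C_\zeta\ge P$, so $|C:C_\zeta|\,\eta(1)$ is a $p'$-degree of $\overline L$. Now apply \eqref{eq:pprime}.

\medskip
{\bf Claim 5.} \emph{The set $\tau_2=\tau\setminus\tau_1$ has at most $2n$ elements.}

For $r\in\tau_2$, the group $C_r$ is central in $K_1C$. By Claim~3 it moves at least half of the elements of $B_1$. So some $\lambda\in B_1$ is moved by $C_r$ for at least half of the primes $r\in\tau_2$.

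Put $J=\overline L_\lambda$. Then $P\le J$ and $(K\cap J)P\unlhd J$, so $J=(K\cap J)\Nor_J(P)$ by the Frattini argument. Suppose that $r\in\tau_2$ does not divide $|\overline L:J|$. Then $\Nor_J(P)$ contains a Sylow $r$-subgroup of $K_1C$. The only such subgroup is $C_r$, so $C_r$ fixes $\lambda$. Hence $|\overline L:J|$ is divisible by at least $|\tau_2|/2$ primes of $\pi$. This index is a $p'$-degree of $L$ by \eqref{eq:degL}, and the claim follows from \eqref{eq:pprime}.

\medskip
Claims 4 and 5 give $|\pi|\le|\tau|+n\le23n$, which contradicts \eqref{eq:pi}.
\end{proof}

\section{Nonabelian composition factors}\label{sec:cf}

The $n$-prime hypothesis passes to quotients, so the results of this section apply to $X=G/R$.

\begin{lemma}\label{lem:several}
Let $X$ satisfy the $n$-prime hypothesis and have trivial solvable radical. If the socle of $X$ is a product of $m\ge2$ simple groups, then $|\pi(X)|\le16n$.
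\end{lemma}

\begin{proof}
Let $S_1,\dots,S_m$ be the simple factors, and let $X_0$ be the intersection of their normalizers. Choose $J\subseteq\{1,\dots,m\}$ of size $j=\lfloor m/2\rfloor$. Put $T=\prod_{i\in J}S_i$ and $Y=\Nor_X(T)$. Then $|X:Y|\le\binom mj<4^j$. Apply Lemma~\ref{lem:BCLP} to the minimal normal subgroups of $Y$ inside $T$ and multiply the extensions. This gives $\theta\in\Irr(Y)$ with $\theta_T$ irreducible and $\theta(1)\ge4^j$.

Let $\xi\in\Irr(X_0/T)$, and choose $\eta\in\Irr(Y|\xi)$ of largest degree. Every degree of $X$ above $\xi$ is divisible by $\xi(1)$ and is at most $|X:Y|\,\eta(1)$. By Gallagher's theorem, $\theta\eta$ is irreducible and lies above the irreducible character $\theta_{X_0}\xi$. A degree of $X$ above $\theta\eta$ is therefore divisible by $\xi(1)$ and is at least $4^j\eta(1)$. So $\xi(1)$ divides two distinct degrees of $X$, and $\Omega(\xi(1))\le n$.

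The group $X_0/T$ has a normal subgroup that is a product of $m-j$ nonabelian simple groups. Hence $m-j\le n$, and so $m\le2n$. Also $|\rho(X_0/T)|\le7n$ by Lemma~\ref{lem:CD}. For $i\notin J$, the almost simple group $X_0/\Cen_{X_0}(S_i)$ is a quotient of $X_0/T$, so all primes dividing its order lie in $\rho(X_0/T)$. Using two disjoint choices of $J$, we obtain $|\pi(X_0)|\le14n$. Finally, $|X:X_0|$ divides $m!$, which has at most $2n$ prime divisors.
\end{proof}

\begin{lemma}\label{lem:almost}
Let $X$ be an almost simple group satisfying the $n$-prime hypothesis. If its socle $S$ is not of the form $\PSL_2(q)$, then $|\pi(X)|=O(n)$.
\end{lemma}

\begin{proof}
We may disregard finitely many groups $S$, in particular the sporadic groups and the Tits group.

\medskip
{\bf Case 1:} $S$ is alternating of degree $m$. Put $j=\lfloor m/2\rfloor-1$. Two hook partitions that are not self-conjugate give the distinct degrees $\binom{m-1}{j}$ and $\binom{m-1}{j-1}$ of $X$. Their greatest common divisor is at least $\binom{m-1}{j}/(m-j)\ge2^j/m$, and it is a product of at most $n$ primes not exceeding $m$. Thus $2^j\le m^{n+1}$, so $m/\log m=O(n)$. The result follows from Chebyshev's estimate.

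\medskip
{\bf Case 2:} $S$ is of Lie type in characteristic $p$. Write $S=H'$, where $H=\mathbf G^F$ and $\mathbf G$ is simple of adjoint type and rank $l\ge2$. Let $q$ be the absolute value of the eigenvalues of $F$ on the character lattice. For the Suzuki and Ree groups, $Q=q^2$ is then an odd power of $p$. We have
$$d:=|H:S|\le l+1,\qquad|\Out(S)|\le6(l+1)\log_2q,\qquad|S|\le q^{4l^2}.$$

Define $f$ by $p^f=q$, or by $p^f=Q$ for the Suzuki and Ree groups. A prime dividing $|\Out(S)|$ divides $6df$. For each odd prime $r\mid f$, a Zsigmondy prime divisor of $p^r-1$ divides $|S|$. Hence $|\pi(X)|\le2|\pi(S)|+2$, and it suffices to bound $|\pi(S)|$.

\smallskip
{\bf (2a)} \emph{We have $l^2=O(n)$.} We may assume that $l\ge10$. By \cite[\S13.8]{Car}, $S$ has a unipotent character of degree
$$q^{l(l-1)/2}\,\frac{q^l-\epsilon^l}{q-\epsilon},\qquad
q^{(l-1)^2}\,\frac{(q^l-1)(q^{l-1}-1)}{2(q+1)}\qquad\text{or}\qquad
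q^{l^2-3l+3}\,\frac{(q^l-\epsilon)(q^{l-2}+\epsilon)}{q^2-1},$$
according as $S$ has type $A_l^\epsilon$, type $B_l$ or $C_l$, or type $D_l^\epsilon$. A degree of $X$ above it is not a power of $p$. So it differs from the Steinberg degree $|S|_p$, which lies in $\cd(X)$. The common $p$-part of these two degrees gives $l(l-1)/2-1\le n$.

\smallskip
{\bf (2b)} \emph{Suppose that $q\le c_0l^4$,} where $c_0$ is a large absolute constant to be fixed in (2c). Then $\log|S|=O(l^2\log l)$. Since $\omega(a)=O(\log a/\log\log a)$, we get $|\pi(S)|=O(l^2)=O(n)$.

\smallskip
{\bf (2c)} \emph{Suppose that $q>c_0l^4$.} We first check that every $F$-stable maximal torus $\mathbf T$ of the simply connected dual group has a regular $F$-fixed element. Let $\Lambda$ be the character lattice of $\mathbf T$. The character group of $\mathbf T^F$ is $\Lambda/(F-1)\Lambda$ \cite[\S3.2]{Car}, and $F$ acts on $\Lambda\otimes\mathbb R$ as $q$ times an isometry.

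If a root $\alpha$ has order $e$ as a character of $\mathbf T^F$, then $e\alpha=(F-1)x$ with $0\ne x\in\Lambda$. Thus $e|\alpha|\ge(q-1)|x|$. The pairing of $x$ with some coroot is a nonzero integer, so $|x|\ge|\alpha|/(2\sqrt3)$. Hence $e\ge(q-1)/4$. There are at most $2l^2$ positive roots, so the proportion of nonregular elements in $\mathbf T^F$ is at most $8l^2/(q-1)<1$.

Centralizers of semisimple elements in the dual group are connected. Deligne--Lusztig theory \cite[Chapter~7]{Car} therefore shows that $|H|_{p'}/|\mathbf T^F|\in\cd(H)$. We apply this to three tori whose orders $t_1,t_2,t_3$ are listed in Table~\ref{tab}. There $\Phi_k$ is the $k$th cyclotomic polynomial evaluated at $q$. The tori in the first row correspond to the identity, a simple reflection, and a product of two adjacent simple reflections; this product has order $h\in\{3,4,6\}$.

\begin{table}[ht]
\caption{Orders of three maximal tori}\label{tab}
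\begin{tabular}{l|lll}\hline
Type & $t_1$ & $t_2$ & $t_3$\\\hline
untwisted & $\Phi_1^l$ & $\Phi_1^{l-1}\Phi_2$ & $\Phi_1^{l-2}\Phi_h$\\
${}^2A_l$, ${}^2E_6$ & $\Phi_2^l$ & $\Phi_2^{l-1}\Phi_1$ & $\Phi_2^{l-2}\Phi_6$\\
${}^2D_l$ $(l\ge4)$ & $\Phi_1^{l-1}\Phi_2$ & $\Phi_1^{l-2}\Phi_4$ & $\Phi_1^{l-3}\Phi_2\Phi_6$\\
${}^3D_4$ & $\Phi_3^2$ & $\Phi_6^2$ & $\Phi_{12}$\\
${}^2B_2$, ${}^2G_2$ & $Q-1$ & $Q+\sqrt{pQ}+1$ & $Q-\sqrt{pQ}+1$\\
${}^2F_4$ & $(Q-1)^2$ & $(Q+1)^2$ & $Q^2+1$\\\hline
\end{tabular}
\end{table}

Put $e_i=|H|_{p'}/t_i$. In the first four rows, each cyclotomic factor of the order polynomial of $H$ occurs with its full multiplicity in at most one $t_i$. In the last two rows the $t_i$ are pairwise coprime. So every prime $r\ne p$ in $\pi(S)$ divides at least two of $e_1,e_2,e_3$.

Restricting to $S$ and then going up to $X$, we find degrees $a_i=e_iv_i/u_i$ of $X$, where $u_i\mid d$ and $v_i\mid|\Out(S)|$. Suppose that $a_i=a_j$ with $i\ne j$. Then $t_i/t_j$ is a quotient of two positive integers of size at most $6(l+1)^2\log_2q$.

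However, the numerator of $t_i/t_j$ in lowest terms is at least $c_1q$ for an absolute constant $c_1>0$. This is clear in the last two rows. In the other rows, $t_i/t_j$ is the value at $q$ of a quotient of two coprime nonconstant polynomials from a fixed finite list, and the greatest common divisor of their values divides their resultant. For $c_0$ large enough we have a contradiction, so $a_1,a_2,a_3$ are distinct.

Every prime of $\pi(S)$ not dividing $pd$ divides two of the $a_i$. By (2a), $|\pi(S)|\le3n+1+\omega(d)=O(n)$.
\end{proof}

\section{The groups $\PSL_2(q)$}\label{sec:psl}

For $\PSL_2(q)$ itself, the primes dividing $q\pm1$ may be arbitrarily numerous, so Lemma~\ref{lem:almost} does not carry over. We show instead that few of these primes are shared. Throughout this section $q=p^f$ is larger than a suitable absolute constant.

\begin{lemma}\label{lem:module}
Let $V$ be a noncentral abelian minimal normal subgroup of a group $\Gamma$, where $H=\Gamma/V$ is $\SL_2(q)$ or $\PSL_2(q)$. Let $\epsilon=\pm1$, and let $\pi$ be a nonempty set of odd primes dividing $q-\epsilon$. Then some $\chi\in\Irr(\Gamma)$ has degree divisible by at least $|\pi|/3$ primes of $\pi$ and satisfies $\chi(1)^2\ge q(q^2-1)/8$.
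\end{lemma}

\begin{proof}
We first show that $k(I)\le4|H:I|$ for all $I<H$. If $I$ lies in a Borel subgroup $B$, then \cite{Gal} gives
$$k(I)\le|B:I|\,k(B)\le|B:I|(q+3)\le2|H:I|.$$
Otherwise $|I|\le4|H:I|$, by Dickson's list of subgroups \cite[II.8.27]{Hup}.

The group $W=\Irr(V)$ is a nontrivial irreducible module for $\SL_2(q)$ over a prime field. By Lemma~\ref{lem:count}, above each nontrivial $\lambda\in W$ there is a character $\chi$ with $\chi(1)^2\ge|H|/4\ge q(q^2-1)/8$. So it suffices to find an $H$-orbit on $W$ whose length is divisible by at least $|\pi|/3$ primes of $\pi$. We do this except in Case~3 below, where we construct $\chi$ directly.

Suppose that $|W|<q^4$. In characteristic other than $p$ we would have $\dim W\ge(q-1)/2$ \cite[Theorem~5.3.9]{KL}, so the characteristic is $p$. By Steinberg's tensor product theorem \cite[\S5.4]{KL}, $W$ has dimension $\delta^u$ over its endomorphism field, which has order $q^{1/u}$, for some $\delta\ge2$ and $u\mid f$. Thus $\delta^u<4u$, and $(\delta,u)$ is one of $(2,1)$, $(3,1)$, $(2,2)$, $(2,3)$. This leaves three cases.

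\medskip
{\bf Case 1:} $|W|\ge q^4$, or $(\delta,u)=(2,3)$. Let $x\in H$ have order $r\in\pi$. We claim that $|W:\Cen_W(x)|\ge q^2$.

Two conjugates of $x$ generate $H$ \cite[Lemma~3.1]{GS}, so $|W:\Cen_W(x)|^2\ge|W|$. This proves the claim when $|W|\ge q^4$. In the other case, $W$ has dimension $8$ over $\F_s$, where $q=s^3$. The eigenvalues of $x$ are $t^{\pm1\pm s\pm s^2}$ for some $t$ of order $r$. If two exponents that are neither equal nor opposite were divisible by $r$, then their sum or difference would show that $r\mid2s^i$ for some $i$. So at most two eigenvalues are $1$, and $|W:\Cen_W(x)|\ge s^6=q^2$.

The group $H$ has at most $q(q+1)/2$ subgroups of order $r$. Hence the proportion of $\lambda\in W$ fixed by one of them is at most $(q+1)/(2q)\le2/3$. Every other $\lambda$ has orbit length divisible by $r$. Averaging over $W$ gives the required orbit.

\medskip
{\bf Case 2:} $(\delta,u)=(2,1)$ or $(3,1)$. Then $W$ is the natural module or its symmetric square. The orbit of a highest weight vector has length $q^2-1$ or $(q^2-1)/2$, which is divisible by all primes of $\pi$.

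\medskip
{\bf Case 3:} $(\delta,u)=(2,2)$. Then $q=s^2$ and $W$ is the natural module for $\Omega_4^-(s)\cong\PSL_2(q)$. Let $\lambda$ be a nonsingular vector. Its stabilizer $I$ has index $s(q+1)$, and $I'$ is $\SL_2(s)$ or $\PSL_2(s)$. The Schur cover of $I'$ is $\SL_2(s)$, which has characters of both degrees $s\pm1$ above each character of its center. So the preimage of $I'$ in $\Gamma$ has characters of both degrees $s\pm1$ above $\lambda$.

By the Clifford correspondence, $\Gamma$ has degrees divisible by $s(q+1)(s+1)$ and by $s(q+1)(s-1)$. Both are large enough, and one of them is divisible by at least half of the primes of $\pi$.
\end{proof}

\begin{theorem}\label{th:psl}
Let $G$ satisfy the $n$-prime hypothesis, and let $R$ be its solvable radical. Suppose that $X=G/R$ is almost simple with socle $S=\PSL_2(q)$. Then there are two degrees of $G$ such that, with $O(n)$ exceptions, every prime of $\pi(X)$ divides one of them and is not shared.
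\end{theorem}

\begin{proof}
Put $d=|X:X\cap\PGL_2(q)|$. By \cite[Theorem~A]{Whi}, we have $(q+1)j\in\cd(X)$ for every divisor $j>2$ of $d$. Hence $\Omega(d)\le n+1$.

For $\epsilon=\pm1$, let $D_\epsilon$ be a degree of $X$ above a character of $S$ of degree $q-\epsilon$. Then $D_\epsilon$ is a multiple of $q-\epsilon$ and divides $2d(q-\epsilon)$. Let $\pi$ be the set of shared primes that divide $q-\epsilon$ but not $2d$. It suffices to show that $|\pi|\le3n$, so assume otherwise. Note that $D_\epsilon$ is the only degree of $G$ divisible by more than $n$ primes of $\pi$.

Let $E$ be the last term of the derived series of $G$. Then $E/(E\cap R)\cong S$, and $|G:ER|$ divides $2d$.

\medskip
{\bf Case 1:} $E$ is quasisimple. Then $E$ is $\SL_2(q)$ or $\PSL_2(q)$, and $E\cap R=\Zen(E)$. By the Three Subgroups Lemma, $ER$ is a central product.

Let $r\in\pi$, and let $a\ne D_\epsilon$ be a degree of $G$ divisible by $r$. A character of degree $a$ lies above a character of $ER$ of degree $\alpha(1)\beta(1)$, where $\alpha\in\Irr(E)$ and $\beta\in\Irr(R)$. Moreover $r\mid\alpha(1)\beta(1)$. If $r\mid\alpha(1)$, then $\alpha(1)$ is $q-\epsilon$ or $(q-\epsilon)/2$, which forces $a=D_\epsilon$. So $r\mid\beta(1)$.

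The group $E$ has a character of degree $q-\epsilon$ above the same character of $\Zen(E)$ as $\beta$. Hence some degree of $G$ is divisible by $(q-\epsilon)r$. It is divisible by all primes of $\pi$, and its $r$-part is larger than that of $D_\epsilon$. This is a contradiction.

\medskip
{\bf Case 2:} $E$ is not quasisimple. Among the normal subgroups of $E$ contained in $E\cap R$, choose $N$ maximal such that $\Gamma=E/N$ is not quasisimple. Let $V$ be a minimal normal subgroup of $\Gamma$ inside $(E\cap R)/N$. Then $V$ is abelian, and $\Gamma/V$ is $\SL_2(q)$ or $\PSL_2(q)$. If $V$ were central, then $\Gamma$ would be quasisimple, by Gr\"un's lemma.

So Lemma~\ref{lem:module} applies. Since $E\unlhd G$, it gives a degree $a$ of $G$ that is divisible by more than $n$ primes of $\pi$ and satisfies $a^2\ge q(q^2-1)/8$. But then $a=D_\epsilon\le2(q+1)\log_2q$, which is impossible for large $q$.
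\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Let $G$ satisfy the $n$-prime hypothesis, let $R$ be its solvable radical, and put $X=G/R$. Lemmas~\ref{lem:several} and~\ref{lem:almost} give $|\pi(X)|=O(n)$, unless $X$ is almost simple with socle $\PSL_2(q)$. The same bound is trivial when $q$ is bounded, and for large $q$ Theorem~\ref{th:psl} applies.

\begin{proof}[Proof of Theorem~\ref{th:shared}]
By the preceding paragraph, only $O(n)$ shared primes lie in $\pi(X)$, and none do if $G$ is solvable. By Theorem~\ref{th:radical}, there are at most $1280n$ other shared primes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first count the degrees that have a prime divisor which is not shared. Select one such prime for each of these degrees. Distinct degrees receive distinct primes, and no degree is divisible by two selected primes. By Corollary~\ref{cor:cover}, at most $20$ selected primes lie outside $\pi(X)$. By the first paragraph of this section, only $O(n)$ of them lie in $\pi(X)$.

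Each remaining degree $a$ is a product of shared primes. Assign to it a divisor $a^*$ with $\Omega(a^*)=\min\{\Omega(a),n+1\}$. Suppose that $a^*=b^*$. If $\Omega(a^*)=n+1$, then $a=b$ by the $n$-prime hypothesis. Otherwise $a=a^*=b^*=b$. So the assignment is injective. If $s$ is the number of shared primes, there are therefore at most $\binom{s+n+1}{n+1}$ remaining degrees.

By Theorem~\ref{th:shared}, $s\le cn$. Hence $|\cd(G)|\le2^{(c+2)n}+O(n)$, which is at most $C^n$ for a suitable absolute constant $C$. If $G$ is solvable, then $s\le1280n$ and
$$|\cd(G)|\le20+\binom{1281n+1}{n+1}\le20+(1281\,\mathrm e)^{n+1}\le3500^{\,n+1}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTZ} C. Bessenrodt, H.P. Tong-Viet and J. Zhang, Huppert's Conjecture for alternating groups, arXiv:1502.03425.

\bibitem{BCLP} M. Bianchi, D. Chillag, M.L. Lewis and E. Pacifici, Character degree graphs that are complete graphs, \emph{Proc. Amer. Math. Soc.} {\bf135} (2007), 671--676.

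\bibitem{Car} R.W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, New York, 1985.

\bibitem{CD} C. Casolo and S. Dolfi, Prime divisors of irreducible character degrees and of conjugacy class sizes in finite groups, \emph{J. Group Theory} {\bf10} (2007), 571--583.

\bibitem{Gal} P.X. Gallagher, The number of conjugacy classes in a finite group, \emph{Math. Z.} {\bf118} (1970), 175--179.

\bibitem{GS} R.M. Guralnick and J. Saxl, Generation of finite almost simple groups by conjugates, \emph{J. Algebra} {\bf268} (2003), 519--571.

\bibitem{Ham} J. Hamblin, Solvable groups satisfying the two-prime hypothesis I, \emph{Algebr. Represent. Theory} {\bf10} (2007), 1--24.

\bibitem{HL} J. Hamblin and M.L. Lewis, Solvable groups satisfying the two-prime hypothesis II, \emph{Algebr. Represent. Theory} {\bf15} (2012), 1099--1130.

\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

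\bibitem{Isa} I.M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{KL} P. Kleidman and M.W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{Lew} M.L. Lewis, The number of irreducible character degrees of solvable groups satisfying the one-prime hypothesis, \emph{Algebr. Represent. Theory} {\bf8} (2005), 479--497.

\bibitem{LLT1} M.L. Lewis, Y. Liu and H.P. Tong-Viet, The two-prime hypothesis: groups whose nonabelian composition factors are not isomorphic to $\PSL_2(q)$, \emph{Monatsh. Math.} {\bf184} (2017), 115--131.

\bibitem{LLT2} M.L. Lewis, Y. Liu and H.P. Tong-Viet, Groups satisfying the two-prime hypothesis with a composition factor isomorphic to $\PSL_2(q)$ for $q\ge7$, \emph{Czechoslovak Math. J.} {\bf68} (2018), 921--941.

\bibitem{LW} M.L. Lewis and D.L. White, Nonsolvable groups satisfying the one-prime hypothesis, \emph{Algebr. Represent. Theory} {\bf10} (2007), 379--412.

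\bibitem{Mic} G.O. Michler, Brauer's conjectures and the classification of finite simple groups, in: \emph{Representation Theory II (Ottawa, 1984)}, Lecture Notes in Math. 1178, Springer, Berlin, 1986, 129--142.

\bibitem{MW} A. Moret\'o and T.R. Wolf, Orbit sizes, character degrees and Sylow subgroups, \emph{Adv. Math.} {\bf184} (2004), 18--36.

\bibitem{NW} G. Navarro and T.R. Wolf, Character degrees and local subgroups of $\pi$-separable groups, \emph{Proc. Amer. Math. Soc.} {\bf126} (1998), 2599--2605.

\bibitem{Whi} D.L. White, Character degrees of extensions of $\PSL_2(q)$ and $\SL_2(q)$, \emph{J. Group Theory} {\bf16} (2013), 1--33.

\end{thebibliography}

\end{document}
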